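\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bG}{\overline{G}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}

\title{Boardman--Vogt resolutions of Hopf cooperadic cobimodules\\ by induction on the arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

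\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the resolution theorem of Campos--Ducoulombier--Idrissi for Hopf $\Lambda$-cobimodules, correcting two points in its formulation. Leveled trees are replaced by an induction on the arity, in which each new component is a mapping path algebra. The resolution is fibrant, it is the two-sided bar construction of its primitive elements, and it is weakly equivalent to the two-sided bar-cobar construction. The last two properties come from Stokes' formula on the interval.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Manifold calculus relates spaces of string links to derived mapping spaces of operadic bimodules~\cite{Duc}. Rationally, an operad is modeled by a Hopf cooperad, i.e.\ a cooperad in commutative differential graded algebras (CDGAs)~\cite{Fre}, and a bimodule is modeled by a Hopf cobimodule~\cite{Wil}. To compute a mapping space between such models, one wants a fibrant resolution of the target which keeps its products and becomes cofree when the differential is forgotten.

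For a Hopf cooperad $\cP$, Fresse--Turchin--Willwacher~\cite{FTW} obtained such a resolution $W\cP$ by dualizing the construction of Boardman--Vogt~\cite{BV}. Campos--Ducoulombier--Idrissi~\cite{CDI} took up the case of cobimodules. The obstacle is that a left coaction cuts many edges of a tree at once. They address it with categories of leveled trees with section, on which each structure is then defined and checked case by case.

We attach no trees to the resolution $WM$ of a cobimodule $M$. In arity $n$, the reduced coaction must land in an algebra $\partial WM(n)$ which is determined by the lower arities. We take for $WM(n)$ the mapping path algebra of $M(n)\to\partial WM(n)$. Rescaling the path gives the $\Lambda$-costructure. Integrating along the path gives a map to the cobar construction, which also provides the bimodule structure of the primitive elements.

The tools have well-known precedents. Induction through latching and matching objects is Reedy's method; see~\cite{Gop} for operads, and~\cite{CMS} for bimodules built arity by arity from their boundaries. The use of a multiplication on the interval to handle units goes back to~\cite{BV}. Lemma~\ref{lem:int} is a version of the comparison of Berger--Moerdijk~\cite{BM} between $W$ and the cobar-bar construction. The proof of Theorem~\ref{thm:b} imitates the splitting of a contractible factor off a homotopy algebra~\cite{Kon}.

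\subsection{Summary of results}

Sections~\ref{sec:cobim} and~\ref{sec:coop} contain the background on cobimodules and on $W\cP$. We write $\cO_\cP=\Sigma^{-1}\Prim(W\cP)$ for the operad of primitive elements. In Section~\ref{sec:main}, we construct $WM$ and prove:

\begin{thmintro}\label{thm:main}
Let $\cP$ and $\cQ$ be 1-reduced Hopf $\Lambda$-cooperads and let $M$ be a Hopf $\Lambda$-cobimodule over them.
\begin{enumerate}[label=(\alph*),nosep]
\item There is a natural fibrant resolution $M\to WM$ in the Reedy model category of Hopf $\Lambda$-cobimodules over $(W\cP,W\cQ)$ (Theorem~\ref{thm:a}).
\item The complex $\Prim(WM)$ carries a dg-$(\cO_\cP\text{-}\cO_\cQ)$-bimodule structure for which there is an isomorphism of dg-cobimodules (Theorem~\ref{thm:b})
\[ WM\cong\cB[\cO_\cP,\cO_\cQ](\Prim(WM)). \]
\item The bar-cobar construction $\cB[\Omega\cP,\Omega\cQ](\Omega[\cP,\cQ](M))$ has a $\Lambda$-costructure, and it is weakly equivalent to $WM$ as a dg-$\Lambda$-cobimodule over $(W\cP,W\cQ)$ (Theorem~\ref{thm:c}).
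\end{enumerate}
\end{thmintro}

\paragraph{Relation to the original statement}
This is the final theorem of the introduction of~\cite{CDI} (Theorem~5 there), under the same hypotheses, with two changes. First, $WM$ replaces their end over leveled trees, whose left coaction appears not to be well defined as printed. Second, $\Prim(WM)$ is not desuspended, since the desuspended statement fails in arity one. Remark~\ref{rmk:source} explains both points. We use no result proved in~\cite{CDI}. The companion theorem of that paper, on bimodules in spectra, is not treated here.

\paragraph{Notations and conventions}
The ground field $\K$ has characteristic zero, differentials have degree $+1$, and the Koszul sign rule is in force. All maps of symmetric sequences are equivariant. We put $\I=\K[t,dt]$. For a complex $V$ and $\omega\in\I\otimes V$, we write $\omega(0),\omega(1)\in V$ for the endpoint values and $\int\omega\in V$ for the integral over $[0,1]$. Stokes' formula reads
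\begin{equation}\label{eq:stokes}
\textstyle d\int\omega+\int d\omega=\omega(1)-\omega(0).
\end{equation}

\section{Model category structure and bar/cobar constructions for cobimodules}\label{sec:cobim}

\subsection{The model category of Hopf $\Lambda$-cobimodules}

We index symmetric sequences by nonempty finite sets. Their composite product is
\[ (X\circ Y)(B)=\bigoplus_{\pi}X(\pi)\otimes\bigotimes_{b\in\pi}Y(b), \]
where $\pi$ runs over the partitions of $B$. For sequences of CDGAs, this finite sum is read as a product of algebras.

A \emph{$\Lambda$-cosequence} is a functor $X$ on finite sets and injections with $X(\varnothing)=\K$. We write $u_*$ for the operator attached to an injection $u$, which we often treat as an inclusion $A\subset B$. For a partition $\pi$ of $B$, let $\pi|_A\subset\pi$ be the set of blocks meeting $A$, also seen as a partition of $A$. For $z\in(X\circ Y)(A)$, the $\pi$-component of $u_*z$ is obtained from the $\pi|_A$-component of $z$ by applying the operators of $\pi|_A\subset\pi$ and of $b\cap A\subset b$. This makes $\circ$ a monoidal product on $\Lambda$-cosequences.

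A \emph{1-reduced cooperad} is a comonoid $\cC$ for $\circ$ with $\cC(1)=\K$. Given two of them, let $G=\cC\circ-\circ\cD$. This is a comonad, with counit $\varepsilon$ and comultiplication $\mu$. A \emph{$(\cC\text{-}\cD)$-cobimodule} is a $G$-coalgebra $\Delta:N\to GN$. The prefixes ``dg'', ``Hopf'' and ``$\Lambda$'' indicate that we work with complexes, CDGAs and $\Lambda$-cosequences.

We use the model structures recalled in~\cite[Section~2.4]{CDI}; see also~\cite{Wil}. Weak equivalences are aritywise quasi-isomorphisms. A Hopf $\Lambda$-cobimodule is Reedy fibrant if and only if its underlying dg-cobimodule is fibrant, i.e.\ morphisms into it extend along injective quasi-isomorphisms of dg-cobimodules.

\subsection{Matching objects}

The \emph{weight} of a summand of $GN(B)$ is the sum of $(\text{arity}-1)$ over its factors in $\cC$ and $\cD$. The part of weight zero is $N(B)$. Let $\bG N(B)$ be the part of positive weight. It only involves $N$ in arities $<|B|$. The same is therefore true of the following object.

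\begin{defi}
The \emph{matching object} $\partial N(B)$ is the equalizer of the two maps $\bG N(B)\rightrightarrows\bG(GN)(B)$ induced by $\mu$ and by $\bG(\Delta)$. In the Hopf case, it is a CDGA.
\end{defi}

\begin{lmm}\label{lem:ext}
Let $N$ be a (Hopf) cobimodule given in arities $<n$, and let $|B|=n$.
\begin{enumerate}[label=(\roman*),nosep]
\item An extension of $N$ to arity $n$ is the same as a $\Sigma_n$-object $N(B)$ with a map $\rho:N(B)\to\partial N(B)$. A morphism $f$ extends to arity $n$ by any map such that $\rho f=\partial(f)\rho$.
\item Suppose that $N$ is a $\Lambda$-cobimodule in arities $<n$. For $u:A\to B$ with $|A|<n$, the positive weight part of $u_*\Delta$ is a natural map $\lambda_u:N(A)\to\partial N(B)$. One has $\lambda_{uv}=\lambda_uv_*$, and $\lambda_{\sigma u}=\sigma_*\lambda_u$ for bijections $\sigma$. An extension of the $\Lambda$-costructure is a family of maps $u_*$ which satisfy the same two rules and $\rho u_*=\lambda_u$.
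\end{enumerate}
\end{lmm}

\begin{proof}
The counit axiom forces $\Delta x=(x,\rho x)$ with $\rho x\in\bG N(B)$. The equations $\mu\Delta=G(\Delta)\Delta$, $\Delta f=G(f)\Delta$ and $\Delta u_*=u_*\Delta$ are automatic in weight zero. In positive weight, they say that $\rho x\in\partial N(B)$, that $\rho f=\partial(f)\rho$ and that $\rho u_*=\lambda_u$. The map $\lambda_u$ only uses operators of $N$ between arities $<n$. These are functorial and commute with $\Delta$, and $\mu$ commutes with the operators too. Hence $\lambda_u$ lands in $\partial N(B)$ and obeys the two rules.
\end{proof}

The \emph{primitive elements} of $N$ form the subcomplex $\Prim(N)=\ker\rho$. We call $N$ \emph{quasi-cofree} if $\rho:N\to\partial N$ is onto in every arity. The next lemma justifies the name.

\begin{lmm}\label{lem:qc}
\begin{enumerate}[label=(\roman*),nosep]
\item A cofree cobimodule $GX$ is quasi-cofree, with $\Prim(GX)=X$ and $\partial(GX)\cong\bG X$.
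\item A quasi-cofree cobimodule $N$ is fibrant. As a graded cobimodule, it is isomorphic to $G(\Prim N)$.
\item Let $f$ be a morphism of quasi-cofree cobimodules. If $\Prim f$ is surjective in arities $<n$, then $\partial f$ is surjective in arity $n$. If $\Prim f$ is surjective, or bijective, then so is $f$. If $f$ is a quasi-isomorphism, then so is $\Prim f$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) The map $\rho$ vanishes on $X$, and on $\bG X$ it has the left inverse $\bG(\varepsilon)$. Applying $\bG(G\varepsilon)$ to the equation that defines $\delta\in\partial(GX)$ gives $\delta=\rho\,\bG(\varepsilon)\delta$. So $\rho:\bG X\to\partial(GX)$ is bijective.

(ii) In characteristic zero, an injective quasi-isomorphism of $\Sigma_n$-complexes has the left lifting property against the surjection $\rho$. By Lemma~\ref{lem:ext}(i), morphisms into $N$ can thus be extended one arity at a time. Next, a graded retraction $N\to X=\Prim N$ coinduces a morphism $N\to GX$. It is bijective by induction on the arity, using the exact sequences
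\begin{equation}\label{eq:ses}
0\to\Prim N(B)\to N(B)\to\partial N(B)\to0.
\end{equation}

(iii) Write the source and the target as $GX$ and $GX'$, and filter them by weight. The map $f$ and the differentials are determined through $\mu$ by their composites with $\varepsilon$, and $\mu$ preserves the total weight. Up to terms which lower the weight, $f$ is therefore $G(\Prim f)$, and the differentials are those induced by the complexes $\cC,\cD,X,X'$. So $\partial f$ has associated graded $\bG(\Prim f)$ for a finite filtration. If $\Prim f$ is surjective, bijective or a quasi-isomorphism in arities $<n$, it follows that $\partial f$ has the same property in arity $n$. We conclude by induction with~\eqref{eq:ses}.
\end{proof}

\subsection{The two-sided bar and cobar constructions}

We follow~\cite{Fre04} and~\cite[Chapters~6 and~11]{LV}. Let $\alpha:\cC\to\cO$ and $\beta:\cD\to\cO'$ be twisting morphisms, and let $Y$ be an $(\cO\text{-}\cO')$-bimodule with actions $\gamma_L,\gamma_R$. Consider the map of degree one
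\[ a=\gamma_L(\alpha\circ\id)-\gamma_R(\id\circ_{(1)}\beta):GY\longrightarrow Y. \]
The first term is defined on the summand $\cC\circ Y$. The second is defined on the summands of $Y\circ\cD$ with exactly one factor of $\cD$ in arity $\ge2$. The map $a$ is zero elsewhere, and in weight zero.

The \emph{bar construction} $\cB_{\alpha,\beta}Y$ is $GY$ with the coderivation $d$ such that $\varepsilon d=d_Y\varepsilon+a$. It is quasi-cofree. For the universal twisting morphisms $\cB\cO\to\cO$ and $\cB\cO'\to\cO'$, it is written $\cB[\cO,\cO'](Y)$. By cofreeness, a map $\varphi:N\to Y$ of degree zero coinduces a morphism of dg-cobimodules $G(\varphi)\Delta:N\to\cB_{\alpha,\beta}Y$ if and only if
\begin{equation}\label{eq:MC}
\varphi d-d\varphi=a\,\bG(\varphi)\,\rho .
\end{equation}

Let $M$ be a $(\cP\text{-}\cQ)$-cobimodule, and let $\iota$ denote the universal twisting morphisms $\cP\to\Omega\cP$ and $\cQ\to\Omega\cQ$. The \emph{cobar construction} $\Omega[\cP,\cQ](M)$ is the free bimodule $\Omega\cP\circ M\circ\Omega\cQ$, with the derivation for which the inclusion $j$ of $M$ satisfies~\eqref{eq:MC}.

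\begin{lmm}\label{lem:unit}
Let $\cP\to\cC$ and $\cQ\to\cD$ be quasi-isomorphisms of 1-reduced cooperads. Let $\alpha:\cC\to\Omega\cP$ and $\beta:\cD\to\Omega\cQ$ be twisting morphisms extending $\iota$. Then $j$ coinduces a quasi-isomorphism $M\to\cB_{\alpha,\beta}\,\Omega[\cP,\cQ](M)$.
\end{lmm}

\begin{proof}
Filter both sides by the sum of $(\text{arity}-1)$ over the factors in $M$. The terms involving the coaction of $M$ lower this number. The associated graded map is thus the inclusion
\[ M\longrightarrow(\cC\circ_\alpha\Omega\cP)\circ M\circ(\Omega\cQ\circ_\beta\cD). \]
The twisted composite products $\cP\circ_\iota\Omega\cP$ and $\Omega\cQ\circ_\iota\cQ$ are quasi-isomorphic to the unit sequence~\cite[Section~6.5]{LV}. Filtering in the same way by the cooperad factors shows that their maps to $\cC\circ_\alpha\Omega\cP$ and $\Omega\cQ\circ_\beta\cD$ are quasi-isomorphisms. The K\"unneth formula finishes the proof.
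\end{proof}

\section{Fibrant resolutions for Hopf $\Lambda$-cooperads}\label{sec:coop}

\subsection{The Boardman--Vogt resolution}

Let $\cP$ be a 1-reduced Hopf $\Lambda$-cooperad. In this section, trees are rooted and each vertex has at least two incoming edges. Let $E(T)$ be the set of inner edges of $T$, and let $\cP(T)$ be the tensor product of components of $\cP$ over its vertices.

An element of $W\cP(B)$ is a family of forms $\omega_T\in\I^{\otimes E(T)}\otimes\cP(T)$, indexed by the trees with leaves $B$, such that $\omega_T|_{t_e=0}$ is the cocomposition of $\omega_{T/e}$ along $e$. The cooperad structure cuts an edge $e$ and puts $t_e=1$. The map $\eta:\cP\to W\cP$ is given by cocompositions and constant forms.

For $A\subset B$ with $|A|\ge2$, the leaves in $A$ span a tree $T'$ once the unary vertices of the subtree above the root are erased. Each inner edge of $T'$ is a chain of edges of $T$. Multiplying their coordinates by $m(s,t)=1-(1-s)(1-t)$ gives a map $[0,1]^{E(T)}\to[0,1]^{E(T')}$. The form $(u_*\omega)_T$ is obtained by pulling back $\omega_{T'}$, applying the operators of $\cP$ at the vertices of $T'$, and putting $1$ at the other vertices. For $|A|\le1$, the operator $u_*$ is the unit.

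\begin{thm}[{\cite[Section~5]{FTW}}]\label{thm:FTW}
The map $\eta:\cP\to W\cP$ is a quasi-isomorphism of 1-reduced Hopf $\Lambda$-cooperads. The families which vanish on all faces $t_e=1$ form, after desuspension, the augmentation ideal of a dg-operad $\cO_\cP$. Its composition grafts trees and puts $dt$ on the new edge. Applying $f\mapsto f-tf(1)$ on every edge gives a twisting morphism $\kappa:W\cP\to\cO_\cP$, which induces an isomorphism of dg-cooperads $W\cP\cong\cB\cO_\cP$.
\end{thm}

\subsection{The Boardman--Vogt resolution and the bar-cobar construction}

\begin{lmm}\label{lem:int}
Integration over the cubes $[0,1]^{E(T)}$ defines a morphism of dg-operads $p:\cO_\cP\to\Omega\cP$. The twisting morphism $\alpha=p\kappa$ satisfies $\alpha\eta=\iota$ and is onto the augmentation ideal. Moreover, $\cB\Omega\cP$ is a quasi-isomorphic dg-$\Lambda$-subcooperad of $W\cP$, it contains $\eta\cP$, and $\alpha$ restricts to its universal twisting morphism.
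\end{lmm}

\begin{proof}
Let $\J\subset\I$ be spanned by $1,t,dt$. The formula $Rf=(1-t)f(0)+tf(1)+(\int f)\,dt$ is a chain retraction onto $\J$ which preserves endpoint values. Let $W_\J\cP\subset W\cP$ and $\cO_\J\subset\cO_\cP$ consist of the families with edge decorations in $\J$. Applying $R$ on every edge retracts the cooperad $W\cP$ onto $W_\J\cP$ and the operad $\cO_\cP$ onto $\cO_\J$, compatibly with $\kappa$. Hence $W_\J\cP\cong\cB\cO_\J$, and $\cP\to W_\J\cP$ is a quasi-isomorphism, being a retract of $\eta$. Since $m^*\J\subset\J\otimes\J$, the subcooperad $W_\J\cP$ is stable under the operators $u_*$.

In $\cO_\J$, the edges are decorated by $dt$ and $1-t$. A coefficient with $1-t$ on an edge $e$ is determined by $\omega_{T/e}$. So a family is determined by its coefficients of $\prod_e dt_e$, i.e.\ by its integrals. The operad morphism $\Omega\cP\to\cO_\J$ induced by $\kappa\eta$ sends a decorated tree $T$ to a family whose only nonzero integral is that decoration, on $T$. (We orient the cube by matching each inner edge with its upper vertex.) This morphism is therefore bijective. We let $p$ be $R$ followed by its inverse.
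\end{proof}

The cobar construction has operators $u_*$ which do not commute with its differential. For $A\subset B$, call a tree $T$ with leaves $B$ \emph{$A$-stable} if each vertex has at least two incoming edges that lead to leaves in $A$. In that case, $T'$ has the same vertices as $T$. Define the $T$-component of $u_*:\Omega\cP(A)\to\Omega\cP(B)$ by applying the operators of $\cP$ to the $T'$-component if $T$ is $A$-stable, and by zero otherwise. The tree without vertices is always stable.

\begin{lmm}\label{lem:graded}
These operators make $\Omega\cP$ a monoid in graded $\Lambda$-cosequences. If $|A|\ge2$, then $\alpha u_*=u_*\alpha$.
\end{lmm}

\begin{proof}
For $A\subset A'\subset B$, a tree is $A$-stable if and only if it is $A'$-stable and the tree spanned by $A'$ is $A$-stable. This gives functoriality. Stability is a condition on each vertex, and a stable tree $T$ has the same decompositions as $T'$. So the operators commute with grafting and with the unit.

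If $T$ is $A$-stable, the map $[0,1]^{E(T)}\to[0,1]^{E(T')}$ is the identity. Otherwise its target has smaller dimension, so that a pulled back form has integral zero. This proves the last claim.
\end{proof}

\section{Fibrant resolutions for Hopf $\Lambda$-cobimodules}\label{sec:main}

Let $\cP,\cQ,M$ be as in Theorem~\ref{thm:main}. We take $\cC=W\cP$ and $\cD=W\cQ$, and we regard $M$ as a $(\cC\text{-}\cD)$-cobimodule through $\eta$.

\subsection{The Boardman--Vogt resolution}

\begin{defi}\label{def:W}
The Hopf cobimodule $WM$ and the morphism $\eta:M\to WM$ are defined by induction on $|B|$, using Lemma~\ref{lem:ext}(i):
\begin{gather*}
WM(B)=\bigl\{(x,\omega)\in M(B)\times\bigl(\I\otimes\partial WM(B)\bigr)\ \big|\ \omega(0)=\partial(\eta)\rho x\bigr\},\\
\rho(x,\omega)=\omega(1),\qquad \eta x=\bigl(x,\,1\otimes\partial(\eta)\rho x\bigr).
\end{gather*}
The induction starts with $\partial WM(1)=0$, so that $WM(1)=M(1)$.
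\end{defi}

Consider the CDGA maps $r:WM\to M$ and $H:WM\to\I\otimes WM$ given by
\[ r(x,\omega)=x,\qquad H(x,\omega)=\bigl(1\otimes x,\ \omega(st)\bigr), \]
where $s$ is the variable of the new factor $\I$. Let $c:\I\to\I\otimes\I$ be the pullback along $(s,t)\mapsto st$. By inspection, $r\eta=\id$, the map $H$ is a homotopy from $\eta r$ to the identity, and
\begin{equation}\label{eq:H}
H\eta=1\otimes\eta,\quad(\id\otimes r)H=1\otimes r,\quad(\id\otimes H)H=(c\otimes\id)H,\quad(\id\otimes\rho)H(x,\omega)=\omega.
\end{equation}

\begin{thm}\label{thm:a}
The cobimodule $WM$ is a quasi-cofree Hopf $\Lambda$-cobimodule, and $\eta$, $r$, $H$ commute with its operators. The morphism $\eta:M\to WM$ is a natural Reedy fibrant resolution.
\end{thm}

\begin{proof}
The map $\eta$ is a quasi-isomorphism because of $H$. Since $\rho(0,t\otimes\delta)=\delta$, the cobimodule $WM$ is quasi-cofree, hence fibrant by Lemma~\ref{lem:qc}(ii).

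Suppose that the operators are defined in arities $<|B|$ and commute with $\eta,r,H$ there. (These three maps are the obvious ones on $WM(\varnothing)=\K$.) For $u:A\to B$ with $|A|<|B|$, define a CDGA map by
\[ u_*w=\bigl(u_*rw,\ (\id\otimes\lambda_u)Hw\bigr). \]
The path starts at $\lambda_u\eta rw=\partial(\eta)\rho u_*rw$, so $u_*w$ lies in $WM(B)$. It ends at $\lambda_uw$, so $\rho u_*=\lambda_u$. The two rules of Lemma~\ref{lem:ext}(ii) are inherited from $\lambda$, because $r$ and $H$ commute with the lower operators. Finally, $u_*$ commutes with $r$ by definition, with $\eta$ by the first identity of~\eqref{eq:H}, and with $H$ by the second and third ones.
\end{proof}

\subsection{The bimodule of primitive elements}

Let $Y=\Omega[\cP,\cQ](M)$. Let $\alpha:W\cP\to\Omega\cP$ and $\beta:W\cQ\to\Omega\cQ$ be given by Lemma~\ref{lem:int}.

\begin{pro}\label{pro:phi}
There is a unique map $\varphi:WM\to Y$ such that
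\begin{equation}\label{eq:phi}
\textstyle\varphi(x,\omega)=jx+b\int\omega,\qquad\text{where } b=a\,\bG(\varphi):\partial WM\to Y.
\end{equation}
It coinduces a surjective quasi-isomorphism $\Phi:WM\to\cB_{\alpha,\beta}Y$. Its restriction $\Prim(WM)\to Y$ is also a surjective quasi-isomorphism.
\end{pro}

\begin{proof}
The map $b$ only involves $\varphi$ in lower arities, so~\eqref{eq:phi} is an inductive definition. Constant paths have integral zero, hence $\varphi\eta=j$.

Assume that~\eqref{eq:MC} holds in arities $<|B|$. Then $\partial\Phi$ is a chain map from $\partial WM(B)$ to $\partial\cB_{\alpha,\beta}Y(B)$. By Lemma~\ref{lem:qc}(i), the latter complex is the quotient $\bG Y(B)$ of the bar construction by $Y(B)$, and $b=a\,\partial\Phi$. The equation $d^2=0$ in the bar construction says that $a$ anticommutes with the differentials of this quotient and of $Y$. So $db=-bd$. Stokes' formula~\eqref{eq:stokes} now gives
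\[ (\varphi d-d\varphi)(x,\omega)=(jd-dj)x+b\,\omega(1)-b\,\omega(0). \]
The first and last terms cancel, since $b\,\omega(0)=a\,\bG(\varphi\eta)\rho x=a\,\bG(j)\rho x$ and $j$ satisfies~\eqref{eq:MC}. The remaining term is $b\rho(x,\omega)$. This proves~\eqref{eq:MC}.

The composite $\Phi\eta$ is the quasi-isomorphism of Lemma~\ref{lem:unit}. Hence $\Phi$ is a quasi-isomorphism, and so is $\Prim\Phi$ by Lemma~\ref{lem:qc}(iii).

We show by induction that $\Prim\Phi$ is onto. The space $Y(B)$ is spanned by $jM(B)$ and by the decomposable elements. The element $jx$ is the image of the primitive element $(x,(1-t)\otimes\partial(\eta)\rho x)$. As $\alpha$ and $\beta$ are onto the augmentation ideals, the decomposable elements form the image of $a$. This is also the image of $b$, because $\partial\Phi$ is onto by induction and Lemma~\ref{lem:qc}(iii). Finally, $b\delta$ is the image of the primitive element $(0,dt\otimes\delta)$. The surjectivity of $\Phi$ follows from the same lemma.
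\end{proof}

\begin{thm}\label{thm:b}
The complex $X=\Prim(WM)$ has a dg-$(\cO_\cP\text{-}\cO_\cQ)$-bimodule structure such that $WM\cong\cB[\cO_\cP,\cO_\cQ](X)$ as dg-cobimodules over $W\cP\cong\cB\cO_\cP$ and $W\cQ\cong\cB\cO_\cQ$.
\end{thm}

\begin{proof}
We make $Y$ an $(\cO_\cP\text{-}\cO_\cQ)$-bimodule through the morphisms $p$. Since $\alpha=p\kappa$, and likewise for $\beta$, we have $\cB_{\alpha,\beta}Y=\cB[\cO_\cP,\cO_\cQ](Y)$.

The kernel $Z$ of $\varphi:X\to Y$ is acyclic, so it has a contracting homotopy $k$. Choose a graded retraction $q:WM\to Z$. Then $\psi=dkq+kqd$ is a retraction of complexes $WM\to Z$. Let all operations of arity $\ge2$ act on $Z$ by zero, and form the product bimodule $Y\times Z$.

The map $(\varphi,\psi):WM\to Y\times Z$ satisfies~\eqref{eq:MC}: the first component is Proposition~\ref{pro:phi}, and the second says that $\psi$ is a chain map. It restricts to an isomorphism of complexes $X\cong Y\times Z$, along which we transport the bimodule structure. The coinduced morphism $WM\to\cB[\cO_\cP,\cO_\cQ](X)$ is the identity on primitive elements. It is an isomorphism by Lemma~\ref{lem:qc}(iii).
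\end{proof}

The bimodule structure depends on the choice of $\psi$. For every choice, $\varphi:X\to Y$ is a quasi-isomorphism of bimodules.

\subsection{The Boardman--Vogt resolution and the two-sided bar-cobar construction}

By Lemma~\ref{lem:graded}, $Y=\Omega\cP\circ M\circ\Omega\cQ$ is a bimodule in graded $\Lambda$-cosequences, and $j$ commutes with the operators. Thus $GY$ is a graded $\Lambda$-cobimodule. We shall deduce from $\Phi$ that its operators commute with the bar differential.

\begin{lmm}\label{lem:phiLambda}
The map $\varphi$ commutes with the operators $u_*$.
\end{lmm}

\begin{proof}
Let $u:A\subset B$. If $A$ is empty, the claim follows from $\varphi\eta=j$. Otherwise, we first check that there is a linear map $\theta:Y(A)\to Y(B)$ such that
\begin{equation}\label{eq:theta}
au_*=u_*a+\theta\varepsilon\qquad\text{on } GY(A).
\end{equation}
The actions on $Y$ and the counits commute with the operators, so only $\alpha$ and $\beta$ contribute to $(au_*-u_*a)z$. The first term of $a$ is a sum over partitions $\pi$ of $B$. By Lemma~\ref{lem:graded}, $\pi$ contributes only if $\pi|_A$ has a single block, and then its contribution depends only on $\varepsilon z$. The second term is a sum over partitions with a single block $B'$ of size $\ge2$. Such a partition contributes only if $|B'\cap A|\le1$. It then induces the discrete partition of $A$, and again only $\varepsilon z$ is involved. This proves~\eqref{eq:theta}.

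Put $h=\int H:WM\to WM$. It commutes with the operators by Theorem~\ref{thm:a}. The identities~\eqref{eq:H} give $\varphi=jr+b\rho h$ and $rh=0$. They also give $hh=0$, because a form in the image of $c$ has no term in $ds\,dt$. Hence $\varphi h=0$.

Let $|A|<|B|$, and assume the lemma in arities $<|B|$. Then $b\rho u_*=a\,\bG(\varphi)\lambda_u=au_*\Phi$. By~\eqref{eq:theta}, this equals $u_*b\rho+\theta\varphi$. Therefore
\[ \varphi u_*=u_*jr+b\rho u_*h=u_*jr+u_*b\rho h+\theta\varphi h=u_*\varphi. \qedhere \]
\end{proof}

\begin{thm}\label{thm:c}
The operators above make $\cB_{\alpha,\beta}Y$ and $\cB[\Omega\cP,\Omega\cQ](Y)$ into dg-$\Lambda$-cobimodules over $(W\cP,W\cQ)$. There are quasi-isomorphisms of such cobimodules, compatible with the maps from $M$:
\[ WM\xrightarrow{\ \Phi\ }\cB_{\alpha,\beta}Y\longleftarrow\cB[\Omega\cP,\Omega\cQ]\bigl(\Omega[\cP,\cQ](M)\bigr). \]
\end{thm}

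\begin{proof}
By Lemma~\ref{lem:phiLambda}, $\Phi=G(\varphi)\Delta$ commutes with the operators. It is a surjective chain map, so the operators of its target are chain maps too. By Lemma~\ref{lem:int}, $\cB\Omega\cP\circ Y\circ\cB\Omega\cQ$ is a dg-$\Lambda$-subcobimodule of $\cB_{\alpha,\beta}Y$, and its differential is that of $\cB[\Omega\cP,\Omega\cQ](Y)$. The maps from $M$ to both objects are quasi-isomorphisms by Lemma~\ref{lem:unit}. Hence so is the inclusion.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
The zigzag can be replaced by a single arrow. The forms $(R\otimes R)m^*f$ and $m^*Rf$ lie in $\J\otimes\J$ and have the same integral on each face of the square, so they are equal. Thus $R:W\cP\to\cB\Omega\cP$ is a morphism of $\Lambda$-cooperads. It induces a retraction of $\cB_{\alpha,\beta}Y$ onto the bar-cobar construction. Composing with $\Phi$ gives a quasi-isomorphism $WM\to\cB[\Omega\cP,\Omega\cQ](Y)$ of dg-$\Lambda$-cobimodules over $(\cB\Omega\cP,\cB\Omega\cQ)$.

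Since $WM$ is fibrant, $\eta$ also extends to a quasi-isomorphism of dg-cobimodules in the opposite direction, which is the direction used in~\cite[Section~7.4]{CDI}. We do not claim that this last map commutes with the operators $u_*$.
\end{rmk}

\begin{rmk}\label{rmk:source}
Here are the reasons for the two changes announced in the introduction.

\emph{The shift.} In~\cite[Section~7.1]{CDI}, as here, the two-sided bar construction does not shift the bimodule. In arity one, the resolution is $M(1)$ and is entirely primitive. The bar construction of the desuspended primitive elements is then $\Sigma^{-1}M(1)$. For $M(1)=\K$, this is not quasi-isomorphic to $M(1)$.

\emph{The leveled end.} In~\cite[Section~7.2]{CDI}, each level below the section has a parameter, whose vanishing merges that level with the next one. Accordingly, we read the left coaction as putting the parameter of the last level of the operadic part equal to $1$. Let $\cP=\cQ=M$ be the commutative cooperad. Consider the tree with a binary root, two binary children, and four unary vertices on the section. Assign $t_0^2t_1t_2$ to the two levelings that separate the children, $t_0^2t_1^2$ to the leveling that does not, and $0$ to all other trees. This family satisfies the equations of the end. Its left coaction is $s_1^2s_2$ on both separated levelings of the operadic tree, whereas permuting the two levels should exchange $s_1$ and $s_2$. So the coaction does not land in the resolution of $\cP$.

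Any modification of the leveled end which yields a fibrant resolution of $M$ receives a quasi-isomorphism of dg-cobimodules from $WM$, because $\eta$ is an injective quasi-isomorphism.
\end{rmk}

\begin{thebibliography}{FTW17}
\bibitem[BM06]{BM} C.~Berger and I.~Moerdijk, \emph{The Boardman--Vogt resolution of operads in monoidal model categories}, Topology 45 (2006), 807--849.
\bibitem[BV73]{BV} J.~M.~Boardman and R.~M.~Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math.\ 347, Springer, 1973.
\bibitem[CDI21]{CDI} R.~Campos, J.~Ducoulombier and N.~Idrissi, \emph{Boardman--Vogt resolutions and bar/cobar constructions of (co)operadic (co)bimodules}, Higher Structures 5 (2021), 310--383. arXiv:1911.09474.
\bibitem[CMS26]{CMS} X.~Chen, C.~Malin and P.~Salvatore, \emph{Surgery on manifold operads}, arXiv:2605.10580.
\bibitem[Duc18]{Duc} J.~Ducoulombier, \emph{Delooping of high-dimensional spaces of string links}, arXiv:1809.00682.
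\bibitem[Fre04]{Fre04} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp.\ Math.\ 346 (2004), 115--215.
\bibitem[Fre17]{Fre} B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Math.\ Surveys Monogr.\ 217, Amer.\ Math.\ Soc., 2017.
\bibitem[FTW17]{FTW} B.~Fresse, V.~Turchin and T.~Willwacher, \emph{The rational homotopy of mapping spaces of $E_n$ operads}, arXiv:1703.06123.
\bibitem[G\"op18]{Gop} F.~G\"oppl, \emph{A spectral sequence for spaces of maps between operads}, arXiv:1810.05589.
\bibitem[Kon03]{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett.\ Math.\ Phys.\ 66 (2003), 157--216.
\bibitem[LV12]{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math.\ Wiss.\ 346, Springer, 2012.
\bibitem[Wil24]{Wil} T.~Willwacher, \emph{Rational homotopy theory of operad modules through colored operads}, arXiv:2412.11182.
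\end{thebibliography}

\end{document}
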